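\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Short-distance correlations in spectral disorder and the exact condition for a metallic band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which correlations allow a metallic band in one-dimensional chains with size-dependent spectral disorder. For an arbitrary spectrum with a uniformly convergent potential profile, conduction is confined to the energies that are classically allowed along the whole chain. There the typical conductance stays away from zero in the thermodynamic limit if and only if the correlation function has a finite slope at the origin, and it tends to one if and only if that slope vanishes. Strong anticorrelation between distant sites is neither necessary nor sufficient. For the $1/k^\alpha$ model we obtain the leading term of the energy-averaged logarithm of the conductance, amplitude included, for every $\alpha>1$ and without assuming weak disorder.
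\end{abstract}

\maketitle

\section{Introduction}

Whether correlations in a random potential can overcome localization in one dimension is a question with a long history. For uncorrelated disorder, scaling theory predicts that the dimensionless conductance $\G$ decays exponentially with the length of the chain.\cite{AALR} For ergodic potentials, Kotani showed that absolutely continuous spectrum requires the potential to be deterministic.\cite{Kotani} At weak disorder, Izrailev and Krokhin expressed the inverse localization length through the power spectrum at twice the wave number.\cite{IK} Garc\'ia-Garc\'ia and Cuevas proposed that a metallic band appears when the potential has more than half a derivative.\cite{Garcia}

Much of the debate concerns the model of de Moura and Lyra, in which the potential on $N$ sites has the spectrum $1/k^\alpha$ and a fixed variance. A band of extended states was found numerically for $\alpha>2$.\cite{DeMoura} The normalization, however, makes the potential smoother as $N$ grows,\cite{Kantelhardt,Russ} so that results for ergodic potentials do not apply. Petersen and Sandler\cite{PS} computed the limiting correlation function $\Gamma(\gamma)$, where $\gamma=2n/N$ is the rescaled distance, and obtained $\Gamma(1)=2^{1-\alpha}-1$ for the two most distant sites. They suggested that a metallic band requires negative correlations, with $\Gamma(1)$ beyond the threshold $-1/2$.

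Other studies have described the same model in different terms. Numerical work placed the critical range of the potential at four times the hopping energy, independently of $\alpha>2$.\cite{Shima} Santos Pires \emph{et al.}\cite{Pires} located the divergence of the localization length at $\alpha=1$ and attributed localization to the mismatch between neighboring sites. Building on the scaling arguments of Ref.~\onlinecite{Russ}, they also fitted their data for $\alpha>1$ to $-\langle\ln\G\rangle=C_1+C_2N^{2-\alpha}$. Recent polarization calculations point to delocalization near $\alpha=1$, with a distinct regime for $\alpha>2$.\cite{Hetenyi} These results are numerical or perturbative, and they concern pure power laws.

Rigorous tools are available from the spectral theory of infinite chains. Deift and Killip controlled energy integrals of $\ln\G$ by a trace formula,\cite{DK} and Killip localized such estimates in energy by continuation to complex energies.\cite{Killip} Denisov extended this approach to decaying potentials with square-summable increments,\cite{Denisov} and later work removed the decay assumption.\cite{LL} These theorems give sufficient conditions for conduction. A criterion for spectral disorder also needs a lower bound on the resistance.

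In this work we prove such a criterion. The relevant quantity is the slope
\begin{equation}
s=\limsup_{\gamma\to0^+}\frac{1-\Gamma(\gamma)}{\gamma}\in[0,\infty].
\label{slope}
\end{equation}
On every energy interval that is classically allowed along the whole chain, we show that the upper limit of the averaged $-\ln\G$ is bounded above and below by multiples of $s$ [Eq.~(\ref{criterion})]. No regularity of the spectrum is assumed, and the result holds realization by realization. For the de Moura--Lyra model we prove the $N^{2-\alpha}$ law, compute its amplitude, and find that contact scattering takes over at $\alpha=4$ [Eq.~(\ref{powerlaw})]. Both results follow from a sum rule that uses complex energies as in Refs.~\onlinecite{Killip,Denisov}, but identifies the leading term exactly.

\section{Sum rule for the Conductance}
\label{sec:sum}

Taking the hopping energy as the unit, we consider the equation
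\begin{equation}
-\psi_{j+1}-\psi_{j-1}+\epsilon_j\psi_j=E\psi_j .
\end{equation}
In this section $\epsilon_j$ is any real sequence that is constant for $j\le0$ and for $j\ge N$. These two half-lines are the leads, and $\G(E)$ is the transmission probability between them. We write
\begin{equation}
\Delta_j=\epsilon_{j+1}-\epsilon_j,\qquad D_j=\Delta_j-\Delta_{j-1},\qquad d=\max_j|\Delta_j|,
\end{equation}
and denote $\ell^p$ norms by $\|\cdot\|_p$. Fix $\delta>0$ and a compact interval $J$ such that $|E-\epsilon_j|\le2-\delta$ for all $E\in J$ and all $j$. For a smooth real function $f$ supported in $J$, the object of interest is
\begin{equation}
\R[f]=-\int f(E)\ln\G(E)\,dE .
\end{equation}
We assume that $d$ is below a constant depending only on $\delta$. The constants $C$ and $O(\cdot)$ in this section depend only on $\delta$ and on bounds for $f$ and its first four derivatives. In particular, they do not depend on $N$.

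We first express $\ln\G$ through local reflection amplitudes. Let $\kappa(w)=\arccos(-w/2)$, $\kappa_j=\kappa(E-\epsilon_j)$ and $\lambda_j=e^{i\kappa_j}$. For the solution that is outgoing in the right lead, write $\psi_{j+n}=a_j\lambda_j^n+b_j\lambda_j^{-n}$ for $n=0,\pm1$, and set $r_j=b_j/(\lambda_ja_j)$. Then $r_j=0$ for $j\ge N$, and $\G=1-|r_0|^2$. Matching the two representations of $(\psi_j,\psi_{j+1})$ gives
\begin{equation}
r_j=\frac{\rho_j+u_j}{1+\rho_ju_j},\qquad u_j=\lambda_{j+1}^2r_{j+1},\qquad
\rho_j=\frac{\lambda_{j+1}-\lambda_j}{1-\lambda_j\lambda_{j+1}}
=\frac{\Delta_j}{4\sin^2\frac{\kappa_j+\kappa_{j+1}}{2}} .
\label{recursion}
\end{equation}
For any complex $\rho$ and $u$,
\begin{equation}
|1+\rho u|^2-|\rho+u|^2=(1-|\rho|^2)(1-|u|^2)-4\im\rho\,\im u .
\label{mobius}
\end{equation}
At real energies $\rho_j$ is real and $|u_j|=|r_{j+1}|$. Hence $1-|r_j|^2=(1-\rho_j^2)(1-|r_{j+1}|^2)/|1+\rho_ju_j|^2$, and
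\begin{equation}
-\ln\G=\re F,\qquad F=\sum_j\big[-\ln(1-\rho_j^2)+2\ln(1+\rho_ju_j)\big].
\label{F}
\end{equation}

We now continue Eq.~(\ref{recursion}) to $z=E+i\eta$, with $E\in J$ and $0\le\eta\le\eta_0$. On the real axis $\kappa'(w)=(4-w^2)^{-1/2}\ge1/2$, and $\rho_j/\Delta_j$ is real. For a small enough $\eta_0(\delta)\le1$ we therefore have
\begin{equation}
|\lambda_j|^2\le e^{-\eta/2},\qquad|\rho_j|\le C|\Delta_j|\le\tfrac12,\qquad|\im\rho_j|\le C\eta|\Delta_j| .
\end{equation}
If $|r_{j+1}|\le1$, the right side of Eq.~(\ref{mobius}) is at least $\frac34(1-e^{-\eta})-C\eta d$, which is non-negative for small $d$. By induction from the right lead, $|r_j|\le1$ for all $j$. Thus $F$ is analytic inside this rectangle and continuous up to its boundary.

The recursion can be rewritten as $r_j=u_j+\rho_j(1-u_jr_j)$. This gives $|r_j|\le e^{-\eta/2}|r_{j+1}|+2|\rho_j|$, so that $\|u\|_4\le\|r\|_4\le C\|\Delta\|_4/\eta$. It also gives
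\begin{equation}
u_j=\sum_{m\ge1}\lambda_{j+1}^2\cdots\lambda_{j+m}^2\,\rho_{j+m}\,(1-u_{j+m}r_{j+m}).
\end{equation}
Let $u^0_j$ be this sum without the last factor. The inequalities of Young and H\"older yield $\|u-u^0\|_{4/3}\le C\|\Delta\|_4^3/\eta^3$. Setting $F_2=\sum_j(\rho_j^2+2\rho_ju_j^0)$ and expanding the logarithms in Eq.~(\ref{F}), we obtain
\begin{equation}
|F-F_2|\le C\sum_j\big(|\rho_j|^4+|\rho_ju_j|^2+|\rho_j||u_j-u_j^0|\big)\le C\eta^{-3}\|\Delta\|_4^4 .
\label{complexbound}
\end{equation}

The singularity at $\eta=0$ is removed by the standard almost analytic extension $\tilde f=\sum_{n=0}^3f^{(n)}(E)(i\eta)^n/n!$. Analyticity and one integration by parts give
\begin{equation}
\frac{d}{d\eta}\int\tilde f\,(F-F_2)(E+i\eta)\,dE=-\frac{\eta^3}{6}\int f^{(4)}(E)\,(F-F_2)(E+i\eta)\,dE .
\end{equation}
By Eq.~(\ref{complexbound}) the right side is $O(\|\Delta\|_4^4)$ uniformly in $\eta$. So is the integral on the left at $\eta=\eta_0$, and hence also at $\eta=0$. Define the phases $\theta_j$ by $\theta_0=0$ and $\theta_j-\theta_{j-1}=\kappa_j$. On the real axis $\re F_2$ is a perfect square, and we arrive at the sum rule
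\begin{equation}
\R[f]=\int f(E)\,\Big|\sum_j\rho_je^{2i\theta_j}\Big|^2dE+O(\|\Delta\|_4^4).
\label{sumrule}
\end{equation}
The sum inside the modulus is the single-reflection term of the Bremmer series.\cite{Bremmer} It need not be small, so Eq.~(\ref{sumrule}) also covers strongly reflecting chains. The identity is a version, local in energy and with a varying background, of the nonlinear Plancherel formula for layered media.\cite{Sylvester}

To evaluate the integral, note that $(\theta_l-\theta_j)/(l-j)$ is an average of wave numbers. Its energy derivative is at least $1/2$, and its higher derivatives are bounded. Suppose that $X_j(E)$ and $Y_j(E)$, together with their first three derivatives, are bounded by $x_j$ and $y_j$. Three integrations by parts then give
\begin{equation}
\Big|\int f\,\overline{X_j}\,Y_l\,e^{2i(\theta_l-\theta_j)}dE\Big|\le\frac{C\,x_jy_l}{(1+|l-j|)^3},
\label{orth}
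\end{equation}
and the sum over $j$ and $l$ is at most $C\|x\|_2\|y\|_2$. In particular,
\begin{equation}
|\R[f]|\le C\|\Delta\|_2^2 .
\label{upper}
\end{equation}

For a sharper form we set $c_j=ie^{-i\kappa_j}/(8\sin^3\kappa_j)$ and sum by parts:
\begin{equation}
\sum_jD_jc_je^{2i\theta_j}=\sum_j\Delta_j\,(c_j-c_{j+1}\lambda_{j+1}^2)\,e^{2i\theta_j}.
\end{equation}
Since $c_j(1-\lambda_j^2)=1/(4\sin^2\kappa_j)$, the coefficient of $e^{2i\theta_j}$ on the right equals $\rho_j+O(\Delta_j^2)$, and this estimate holds with three energy derivatives. By Eq.~(\ref{orth}) we may replace $\rho_j$ by $D_jc_j$ in Eq.~(\ref{sumrule}), at a cost $O(\|D\|_2\|\Delta\|_4^2+\|\Delta\|_4^4)$.

Next, in the term $(j,j+m)$ of the expanded square, we replace $c_{j+m}$ by $c_j$ and $\theta_{j+m}-\theta_j$ by $m\kappa_j$. The coefficient of $D_jD_{j+m}$ changes by at most $C\min(m^2d,|m|^{-3})$, whose sum over $m$ is $O(d^{2/5})$. The result is
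\begin{equation}
\R[f]=\sum_{j,m}h_m(\epsilon_j)D_jD_{j+m}+O\big(d^{2/5}\|D\|_2^2+\|D\|_2\|\Delta\|_4^2+\|\Delta\|_4^4\big),
\label{quadratic}
\end{equation}
where
\begin{equation}
h_m(v)=\int f(E)\,\frac{\cos[2m\kappa(E-v)]}{[4-(E-v)^2]^3}\,dE,\qquad|h_m(v)|\le\frac{C}{(1+|m|)^3}.
\end{equation}
The substitution $E=v-2\cos\pi q$ identifies $h_m(v)$ as the Fourier coefficients of
\begin{equation}
\hat h(v,q)=\sum_mh_m(v)e^{2\pi imq}=\frac{\pi}{64}\,\frac{f(v-2\cos\pi q)+f(v+2\cos\pi q)}{|\sin\pi q|^5}.
\label{symbol}
\end{equation}

\section{Scaling form of the Conductance}

We now take an arbitrary spectrum $w_k\ge0$ with $\sum_{k\ge1}w_k=1$, and define
\begin{equation}
\epsilon_j=\sigma_N\sum_{1\le k<N/2}\sqrt{2w_k}\,\cos\Big(\frac{2\pi jk}{N}+\phi_k\Big),\qquad0\le j\le N .
\label{model}
\end{equation}
Here $\sigma_N^2=\sigma^2/\sum_{k<N/2}w_k$, so that the variance is $\sigma^2>0$. The leads continue the common value $\epsilon_0=\epsilon_N$. For even $N$ we omit the single mode $k=N/2$, which makes Parseval's identity exact. The limiting correlation function and profile are
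\begin{equation}
\Gamma(\gamma)=\sum_kw_k\cos\pi\gamma k,\qquad V(x)=\sigma\sum_k\sqrt{2w_k}\,\cos(2\pi kx+\phi_k).
\end{equation}
The choice $w_k=k^{-\alpha}/\zeta(\alpha)$ with $\alpha>1$ gives the de Moura--Lyra model and the function $\Gamma$ of Ref.~\onlinecite{PS}.

Our one assumption is that the series for $V$ converges uniformly. For independent uniform phases, the Paley--Zygmund theorem states that this holds almost surely when $\sum_kw_k\ln^2k<\infty$.\cite{Zygmund} The assumption implies $\max_j|\epsilon_j-V(j/N)|\to0$ and $d\to0$. Until stated otherwise, the phases are fixed and arbitrary. The energies that are classically allowed along the whole chain form the window
\begin{equation}
\W=(\max V-2,\ \min V+2),
\end{equation}
which may be empty. We denote the energy average over an interval $I$ by $\langle\cdot\rangle_I$, and call $\exp\langle\ln\G\rangle_I$ the typical conductance.

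There is no conduction outside this window. Let $I$ be a compact interval below $\max V-2$ or above $\min V+2$. For some $c,\delta>0$ and all large $N$, there is a stretch $[j_1,j_2]\subset(0,N)$ of at least $cN$ sites on which $|\epsilon_j-E|\ge2+\delta$ for all $E\in I$. We may take $E$ inside the band of the leads, since otherwise $\G=0$. Let $g$, $g_+$ and $g_0$ be the retarded Green functions of the full line, of $[j_1,\infty)$ and of $[j_1,j_2]$. The Fisher--Lee relation\cite{FL} and the resolvent identity give
\begin{equation}
\G^{1/2}=2\sin\kappa_0\,|g(0,N)|=2\sin\kappa_0\,|g(0,j_1-1)\,g_0(j_1,j_2)\,g_+(j_2+1,N)| .
\end{equation}
The middle factor is a product of continued fractions, one per site, each bounded by $(1+\delta)^{-1}$. The Ward identity gives $\sin\kappa_0|g(0,j)|^2\le\im g(j,j)$ and $\sin\kappa_0|g_+(j,N)|^2\le\im g_+(j,j)$. Each of these imaginary parts has an energy integral of at most $\pi$, so the Cauchy--Schwarz inequality yields
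\begin{equation}
\int_I\G^{1/2}dE\le2\pi(1+\delta)^{-cN}.
\label{outside}
\end{equation}

From here on $I$ is a compact interval of positive length inside $\W$, at a distance $2\delta$ from its ends. Section~\ref{sec:sum} then applies for large $N$, with $J$ the $\delta/2$-neighborhood of $I$. By Parseval's identity,
\begin{equation}
Q_N\equiv\|\Delta\|_2^2=4\sigma_N^2N\sum_{k<N/2}w_k\sin^2\frac{\pi k}{N}\le2\sigma_N^2N\,[1-\Gamma(2/N)] .
\label{Q}
\end{equation}
Hence $\limsup Q_N\le4\sigma^2s$. Since $-\ln\G\ge0$, Eq.~(\ref{upper}) with $f\ge0$ equal to one on $I$ gives
\begin{equation}
\langle-\ln\G\rangle_I\le CQ_N .
\label{upper2}
\end{equation}

To obtain the converse we pass to Fourier space. Let $\tilde D_j$ be the second difference of the periodic extension of Eq.~(\ref{model}). Its Fourier coefficients are
\begin{equation}
\hat D_k=-2\sigma_N\sqrt{2w_k}\,e^{i\phi_k}\sin^2\frac{\pi k}{N},\qquad\hat D_{-k}=\overline{\hat D_k},\qquad1\le k<N/2 .
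\end{equation}
We put $P_N=\sum_{j=1}^N\tilde D_j^2\le4Q_N$ and $\tilde d=\max_j|\tilde D_j|\le2d$, and define
\begin{equation}
\A_N=\sum_{j=1}^N\sum_{m\in\mathbb Z}h_m\big(V(j/N)\big)\tilde D_j\tilde D_{j+m}.
\end{equation}
We have $D_j=\tilde D_j$ for $0<j<N$, and the only other non-zero values are $D_0=\Delta_0$ and $D_N=-\Delta_{N-1}$. Because $\sum_m|m|\sup|h_m|<\infty$, the products of a contact term with a bulk term, and the terms added by the periodic extension, total $O(d\tilde d)$. The product of the two contact terms is $O(N^{-3}\|D\|_2^2)$. Replacing $\epsilon_j$ by $V(j/N)$ costs $o(P_N)$, by dominated convergence in $m$. With $\|\Delta\|_4^4\le d^2Q_N$, Eq.~(\ref{quadratic}) becomes
\begin{equation}
\R[f]=\A_N+h_0(\epsilon_0)(\Delta_0^2+\Delta_{N-1}^2)+o(P_N+\|D\|_2^2)+O\big(d\tilde d+d\,Q_N^{1/2}\|D\|_2+d^2Q_N\big).
\label{master}
\end{equation}
In particular, $\R[f]=\A_N+o(Q_N)+o(1)$.

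A given mode scatters only for certain sizes $N$, and the phases could concentrate its weight in any part of the chain. We handle both difficulties by summing over $N$. Take $0\le f\le1$ supported in $I$ and equal to one on its middle half. By Eq.~(\ref{symbol}), $\hat h\ge0$. Moreover, there is a $q_0>0$, depending only on $\delta$ and $|I|$, with the following property. For each $v$ in the range of $V$ there is an interval $U(v)\subset[q_0,\frac12-q_0]$ of length $q_0$ on which
\begin{equation}
\hat h(v,q)\sin^4\pi q\ge\pi/64 .
\label{resonance}
\end{equation}
Indeed, the middle half of $I$ contains an interval of length $|I|/8$ at a distance of at least $|I|/8$ from $v$. One of the functions $v\pm2\cos\pi q$, with $0<q<\frac12$, sweeps through it.

We divide the chain into $M$ overlapping cells by means of
\begin{equation}
\chi_p(x)=\frac1M\sum_{n=0}^{M-1}e^{2\pi in(x-p/M)},\qquad\sum_{p=1}^M|\chi_p(x)|^2=1,
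\end{equation}
and set $v_p=V(p/M)$. The cells at a distance greater than $\vartheta$ from $x$, modulo one, contribute at most $1/(4M\vartheta^2)$ to the last sum. Continuity of $V$ and dominated convergence therefore give
\begin{equation}
e_M\equiv\sum_m\sup_x\Big|h_m(V(x))-\sum_ph_m(v_p)|\chi_p(x)|^2\Big|\to0\qquad(M\to\infty).
\end{equation}
We insert this approximation in $\A_N$ and replace $|\chi_p(j/N)|^2$ by $\overline{\chi_p(j/N)}\chi_p((j+m)/N)$. At fixed $M$ the second step costs $O(P_N/N)$. The quadratic form of each cell is now translation invariant, so that
\begin{equation}
\A_N\ge N\sum_p\sum_{k\ \mathrm{mod}\ N}\hat h(v_p,k/N)\,|\hat y_p(k)|^2-[e_M+o(1)]P_N,
\label{cells}
\end{equation}
where $\hat y_p(k)$ are the Fourier coefficients of $\chi_p(j/N)\tilde D_j$. Every term of the sum is non-negative. For $M\le k<N/2$,
\begin{equation}
\hat y_p(k)=\frac1M\sum_{n=0}^{M-1}e^{-2\pi inp/M}\hat D_{k-n}\simeq-2\sqrt2\,\sigma_N\sin^2\Big(\frac{\pi k}{N}\Big)\,Y_p(k),
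\label{yhat}
\end{equation}
with the $N$-independent amplitudes
\begin{equation}
Y_p(k)=\frac1M\sum_{n=0}^{M-1}e^{-2\pi inp/M}\sqrt{w_{k-n}}\,e^{i\phi_{k-n}},\qquad\sum_p|Y_p(k)|^2=\frac1M\sum_{n=0}^{M-1}w_{k-n}.
\label{Y}
\end{equation}
The squared errors in Eq.~(\ref{yhat}), summed over $p$ and $k$, are $O(\sigma^2M^2/N^2)$, by the same orthogonality in $p$. Using $|a+b|^2\ge\frac12|a|^2-|b|^2$ and Eq.~(\ref{resonance}), we find at fixed $M$ that
\begin{equation}
\R[f]\ge\frac{\pi\sigma^2}{16}N\sum_p\sum_{\substack{k\ge M\\k/N\in U(v_p)}}|Y_p(k)|^2-[4e_M+o(1)]Q_N-o(1).
\label{lower1}
\end{equation}

For $K$ a power of two, let $\tau(K)=K\sum_{K\le k<2K}w_k$. Take $K\ge M$ large, sum Eq.~(\ref{lower1}) over $2K\le N\le3K/q_0$, and keep only $K\le k<2K+M$. For each pair $(p,k)$, at least $4q_0k-1\ge q_0K$ of these sizes satisfy $k/N\in U(v_p)$. By Eq.~(\ref{Y}), the retained $|Y_p(k)|^2$ add up to at least $\tau(K)/K$. Dividing by the number of sizes gives
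\begin{equation}
\max_N\R[f]\ge\frac{\pi q_0^2}{24}\sigma^2\tau(K)-[4e_M+o(1)]\max_NQ_N-o(1),
\label{lower2}
\end{equation}
where both maxima run over $2K\le N\le3K/q_0$.

It remains to choose $K$. Let $\bar\tau=\limsup\tau(K)$. Grouping the modes into octaves shows that
\begin{equation}
\frac{1-\Gamma(\gamma)}{\gamma}\le\sum_K\tau(K)\min\Big(\frac{2}{\gamma K},2\pi^2\gamma K\Big),\qquad1-\Gamma\Big(\frac1{2K}\Big)\ge\frac{\tau(K)}{K}.
\end{equation}
The weights multiplying $\tau(K)$ in the first sum have a bounded total, and each tends to zero with $\gamma$. Therefore
\begin{equation}
2\bar\tau\le s\le C\bar\tau
\label{tau}
\end{equation}
with an absolute constant. Suppose that $\bar\tau>0$. We claim that there are a constant $C_0$ and a sequence $K\to\infty$ with
\begin{equation}
\tau(K)\to\bar\tau,\qquad\tau(K')\le C_0\,\tau(K)\max(1,K'/K)^2\quad\text{for all }K'.
\label{peaks}
\end{equation}
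If $\bar\tau$ is finite, then $\tau$ is bounded and any sequence with $\tau(K)\to\bar\tau$ will do. If $\bar\tau=\infty$, take a large $K_0$ at which $\tau$ exceeds all its earlier values, and let $K$ maximize $\tau(K')/K'^2$ over $K'\ge K_0$. The maximum exists because $\tau(K')\le K'$, and Eq.~(\ref{peaks}) follows with $C_0=1$.

Equation~(\ref{Q}) gives $Q_N\le C\sigma^2\sum_{K'<N}\tau(K')K'/N$. Along the chosen sequence, $\max_NQ_N$ is thus at most a multiple of $\tau(K)$, and the multiple does not depend on $M$. We fix $M$ so large that the term containing $e_M$ removes at most half of the first term in Eq.~(\ref{lower2}). Then $\limsup\R[f]\ge\pi q_0^2\sigma^2\bar\tau/48$. Together with Eqs.~(\ref{upper2}) and (\ref{tau}), this proves our main result:
\begin{equation}
\boxed{\;c\,\sigma^2s\;\le\;\limsup_{N\to\infty}\,\langle-\ln\G\rangle_I\;\le\;C\,\sigma^2s\;}
\label{criterion}
\end{equation}
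It holds for every spectrum, every choice of phases for which $V$ converges uniformly, and every compact interval $I\subset\W$ of positive length. The constants $c,C>0$ depend only on the length of $I$ and its distance from the ends of $\W$. There are three regimes:

1.) If $s=0$, the typical conductance tends to one on every such interval.

2.) If $0<s<\infty$, it stays away from zero on every such interval, and it tends to one on none.

3.) If $s=\infty$, it tends to zero on every such interval along some sequence of sizes.

In the first two regimes the scattering states are extended. For unit incoming amplitude, current conservation gives
\begin{equation}
|\psi_j|^2=\frac{\sin\kappa_0}{\sin\kappa_j}\;\G\;\frac{|1+\lambda_jr_j|^2}{1-|r_j|^2}.
\end{equation}
The logarithm of the last fraction is at most $L_j+2L_j^{1/2}$ in modulus, where $L_j=-\ln(1-|r_j|^2)$. Equation~(\ref{upper}), applied to the chain whose left lead ends at site $j$, gives $\langle L_j\rangle_I\le CQ_N$. Consequently
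\begin{equation}
\max_{0\le j\le N}\Big\langle\Big|\ln\frac{|\psi_j|^2\sin\kappa_j}{\sin\kappa_0}\Big|\Big\rangle_I\le C\big(Q_N+Q_N^{1/2}\big),
\end{equation}
which is bounded for $s<\infty$ and tends to zero for $s=0$.

We now specialize to $w_k=k^{-\alpha}/\zeta(\alpha)$, with independent uniform phases that are shared by all sizes. Here $\tau(K)$ is of order $K^{2-\alpha}$, so the three regimes are $\alpha>2$, $\alpha=2$ and $\alpha<2$. To find the leading term we use McDiarmid's inequality.\cite{McDiarmid} It states that if a real function of independent variables changes by at most $\beta_k$ when the $k$th variable is changed, then it deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum_k\beta_k^2)$. Applying it to each $\Delta_j$ and $\tilde D_j$, and using the Borel--Cantelli lemma, we have almost surely
\begin{equation}
d^2=O\Big(\frac{Q_N\ln N}{N}\Big),\qquad\tilde d^{\,2}=O\Big(\frac{P_N\ln N}{N}\Big).
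\end{equation}
Direct summation gives $Q_N=O(N^{2-\alpha}\ln N+N^{-1})$ and $P_N=O(N^{2-\alpha}+N^{-3}\ln N)$. Let $\omega_N=N^{2-\alpha}+N^{-2}$. Then $P_N=O(\omega_N)$, and
\begin{equation}
d^2Q_N=O\big((N^{3-2\alpha}+N^{-3})\ln^3N\big)=o(\omega_N).
\end{equation}

For the contacts there are two cases. If $\alpha<4$, then $d^2=o(\omega_N)$, and both the contact term and $d\tilde d$ are negligible. If $\alpha\ge4$, the Paley--Zygmund theorem also applies to the differentiated series. Then $d=O(1/N)$, both $N\Delta_0$ and $N\Delta_{N-1}$ tend to $V'(0)$, and $d\tilde d=o(N^{-2})$. In either case $\|D\|_2^2=O(\omega_N)$, so all the error terms in Eq.~(\ref{master}) are $o(\omega_N)$.

For $\alpha>4$ we have $\A_N=O(P_N)=o(N^{-2})$. For $\alpha\le4$ we consider, at fixed $m$ and $n\ne0$,
\begin{equation}
S_{n,m}=\sum_{j=1}^Ne^{2\pi inj/N}\tilde D_j\tilde D_{j+m}=N\sum_{k\ \mathrm{mod}\ N}\hat D_{-k-n}\hat D_k\,e^{2\pi ikm/N}.
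\end{equation}
Its mean vanishes for $N>|n|$. Changing $\phi_k$ changes it by at most $\beta_k=CN|\hat D_k|(|\hat D_{k+n}|+|\hat D_{k-n}|)$, and
\begin{equation}
\sum_k\beta_k^2\le CN^2\sum_k|\hat D_k|^4=O(N^{3-2\alpha}).
\label{variance}
\end{equation}
McDiarmid's inequality for the real and imaginary parts gives $S_{n,m}=o(N^{2-\alpha})$ almost surely, for all $m$ and $n\ne0$ at once. We now approximate each $h_m(V(x))$ uniformly by trigonometric polynomials. Since $\sum_m\sup|h_m|<\infty$ and $|S_{n,m}|\le P_N$, only the spatial average survives in $\A_N$. Equation~(\ref{symbol}) then gives
\begin{equation}
\A_N=\frac{\pi\sigma^2N}{4}\sum_{k<N/2}\frac{w_k}{\sin(\pi k/N)}\sum_\pm\int_0^1f\Big(V(x)\pm2\cos\frac{\pi k}{N}\Big)dx+o(N^{2-\alpha}).
\label{riemann}
\end{equation}
This is a Riemann sum in $q=k/N$ whose integrand vanishes near $q=0$. We pass to the limit and substitute $E=V(x)\pm2\cos\pi q$. Because $-\ln\G\ge0$, we may finally approximate the indicator function of $I$ from above and below by smooth $f$. Almost surely, for every compact interval $I\subset\W$ of positive length,
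\begin{equation}
\boxed{\;\langle-\ln\G\rangle_I=N^{2-\alpha}\langle\Lambda_\alpha\rangle_I+N^{-2}\langle\Lambda_{\rm c}\rangle_I+o(N^{2-\alpha}+N^{-2})\;}
\label{powerlaw}
\end{equation}
where
\begin{equation}
\Lambda_\alpha(E)=\frac{\sigma^2\pi^\alpha}{2\zeta(\alpha)}\int_0^1\frac{\big[\arccos\frac12|E-V(x)|\big]^{-\alpha}}{4-[E-V(x)]^2}\,dx,\qquad
\Lambda_{\rm c}(E)=\frac{2V'(0)^2}{\{4-[E-V(0)]^2\}^3}.
\label{Lambda}
\end{equation}
The contact term $\Lambda_{\rm c}$ is to be omitted for $\alpha<4$. The amplitude $\Lambda_\alpha$ is the Izrailev--Krokhin rate\cite{IK} at the local wave number, integrated along the profile. That rate was derived for weak disorder, whereas Eq.~(\ref{powerlaw}) holds at any $\sigma$ for which the window is open.

Lastly, the amplitude in the second regime is universal whenever the limit in Eq.~(\ref{slope}) exists. Pitman's theorem\cite{Pitman} states that if a real random variable $X$ satisfies $1-\mathbb E\cos\gamma X\sim s\gamma$ as $\gamma\to0^+$, then ${\rm Prob}(|X|>x)\sim2s/(\pi x)$. Taking $X=\pi k$ with probability $w_k$ gives $\sum_{k>K}w_k\sim2s/(\pi^2K)$, and hence $kw_k\to0$. Now $Q_N$ is bounded and $N\max_k|\hat D_k|^2\to0$, so the middle expression in Eq.~(\ref{variance}) tends to zero. Thus $S_{n,m}\to0$ in probability, and Eq.~(\ref{riemann}) holds in probability with an error $o(1)$. The measure $N\sum_kw_k\delta_{k/N}$ converges to $(2s/\pi^2)q^{-2}dq$ away from $q=0$. For any such spectrum, on the event $I\subset\W$, we obtain in probability
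\begin{equation}
\langle-\ln\G\rangle_I\to\sigma^2s\,\Big\langle\int_0^1\frac{\big[\arccos\frac12|E-V(x)|\big]^{-2}}{4-[E-V(x)]^2}\,dx\Big\rangle_I .
\end{equation}
At $\alpha=2$, the correlation function $\Gamma=1-3\gamma+\frac32\gamma^2$ of Ref.~\onlinecite{PS} has $s=3$, in agreement with Eq.~(\ref{Lambda}).

\section{Discussion}

Equation~(\ref{criterion}) settles the status of the two conditions suggested in Ref.~\onlinecite{PS}. Negative correlations occur for every spectrum, because $\Gamma(0)=1$ and $\int_0^1\Gamma\,d\gamma=0$, so they cannot distinguish the phases. The threshold $\Gamma(1)=-1/2$ is neither necessary nor sufficient. To see this, take $w_k\propto k^{-\alpha}$ separately on even and odd $k$, with total weights $(1+b)/2$ and $(1-b)/2$. Then $\Gamma(1)=b$ is any prescribed number in $[-1,1]$. By Eq.~(\ref{tau}), $s=0$ for $\alpha=3$ and $s=\infty$ for $\alpha=3/2$, and for small $\sigma$ the window is open with high probability. Every value of $\Gamma(1)$ therefore occurs in both phases. What marks the transition is another feature noted by Petersen and Sandler, the linear behavior of $\Gamma$ near the origin at $\alpha=2$.

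The criterion also connects several earlier proposals. Since
\begin{equation}
2\sigma^2[1-\Gamma(\gamma)]=\int_0^1|V(x+\gamma/2)-V(x)|^2dx,
\end{equation}
a finite slope means that the profile is H\"older continuous of order $1/2$ in mean square. This is the necessary and sufficient form, for spectral disorder, of the half-derivative condition of Ref.~\onlinecite{Garcia}. The quantity $Q_N/(2\sigma^2N)$ is the nearest-neighbor mismatch singled out in Ref.~\onlinecite{Pires}. By Eq.~(\ref{powerlaw}), the decay rate per site vanishes inside $\W$ for every $\alpha>1$, although the typical conductance survives only for $\alpha\ge2$. The two reported critical exponents thus refer to different quantities. By Eq.~(\ref{outside}), the whole chain is an exponential insulator outside $\W$. No metallic band remains once the range of the profile exceeds four times the hopping energy, as observed in Ref.~\onlinecite{Shima}.

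Our statements concern logarithmic averages over energy intervals, which may be arbitrarily short but are fixed as $N$ grows. They do not give the distribution of $\G$ at a single energy, and they do not cover the two ends of the window. The $N^{-2}$ term is specific to leads that match the end values of the potential. Within this setting, the range of the profile fixes where a metallic band can lie, and the slope of the correlation function at the origin decides whether it exists.

\end{document}
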